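# Spin endpoints of precessing binary black holes: the up-down instability and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** Binary black holes formed in the up-down configuration become unstable as they inspiral, and are predicted to reach a state with parallel spins in the formal limit of zero separation. We extend this result in three ways at second post-Newtonian order. First, we find the endpoint for arbitrary initial spin directions. It is given by $|\chi_1\hat{\mathbf S}_1+q\chi_2\hat{\mathbf S}_2|=\max\{\chi_1\cos\theta_{1\infty}+q\chi_2,\ \chi_1-q\chi_2\cos\theta_{2\infty}\}$, where $\theta_{i\infty}$ are the tilts at infinite separation. This law follows from an exact first integral of the precession-averaged inspiral. Second, we obtain the spin directions of unstable up-down binaries in closed form at every separation. They can differ from the known endpoint by ten degrees or more where the sources are observed. Third, we prove both results without assuming precession averaging, in the limit of slow inspiral. The up-down prediction holds for all generic perturbations that are not exponentially small. For exponentially small perturbations it fails: the instability is delayed, and the binary reaches a different endpoint, which we also compute in closed form.

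## I. Introduction

The spins of merging black holes (BHs) record how the binary formed, but gravitational-wave detectors see them only after a long inspiral during which they precess [1]. At second post-Newtonian (2PN) order, the orbit-averaged equations conserve the effective spin [2]. A further average over the precession cycle reduces the inspiral to one ordinary differential equation [3,4]. Current methods integrate this equation numerically to connect spins at formation with spins at detection [5,6].

A striking example is the up-down configuration, where the spin of the heavier BH points along the orbital angular momentum $\mathbf L$ and that of the lighter BH points against it. Gerosa et al. [7] showed that this equilibrium is unstable between the separations

$$
r_{\rm ud\pm}=\frac{(\sqrt{\chi_1}\pm\sqrt{q\chi_2})^4}{(1-q)^2}M. \tag{1}
$$

Here $M$ is the total mass, $q<1$ is the mass ratio, $\chi_i$ are the Kerr parameters, and we use geometrical units. Mould and Gerosa [8] argued that unstable binaries follow a spin-orbit resonance [9], and showed that this resonance tends to

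$$
\cos\theta_1=\cos\theta_2=\frac{\chi_1-q\chi_2}{\chi_1+q\chi_2},\qquad \Delta\Phi=0 \tag{2}
$$

as $r\to0$. The $\theta_i$ are the angles between the spins and $\mathbf L$, and $\Delta\Phi$ is the angle between the in-plane spin components.

The instability has since been seen in numerical relativity [10], and Eq. (2) has been used as the hypothesis against which observed events are tested [11]. On the theoretical side, Correia [12] gave the orbit-averaged problem a Hamiltonian form and suggested reading final spin geometries from the deformation of its phase portrait. Colin et al. [13] recently constructed its action-angle variables, identified the up-down separatrix, and extended Eq. (1) to eccentric orbits.

Equation (2) has three limitations. It concerns one initial condition, and its derivation extends only to exactly resonant binaries. It holds only at zero separation. Finally, it assumes adiabatic evolution through $r_{\rm ud+}$, where the nutation period diverges. We therefore ask: *where does a binary with arbitrary initial spins end up, and when does an up-down binary really reach Eq. (2)?*

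In Sec. II we reduce the precession equations to a few exact scalar identities. In Sec. III we integrate the precession-averaged inspiral by means of a conserved area. This gives our main result: a binary with tilts $\theta_{1\infty},\theta_{2\infty}$ at infinite separation has the endpoint

$$
\boxed{\;|\chi_1\hat{\mathbf S}_1+q\chi_2\hat{\mathbf S}_2|=\max\{\chi_1\cos\theta_{1\infty}+q\chi_2,\ \ \chi_1-q\chi_2\cos\theta_{2\infty}\}\;} \tag{3}
$$

Together with the effective spin, Eq. (3) fixes the final mutual orientations up to one precession phase. Equation (2) is the corner $(\theta_{1\infty},\theta_{2\infty})\to(0,\pi)$.

In Sec. IV we return to up-down binaries. We find their trajectory at finite separation, prove that the orbit-averaged solutions follow it, and compute the delayed endpoints that replace Eq. (2) for very small perturbations. We conclude in Sec. V. Two appendices contain the estimates used in the proofs.

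Several ingredients have precedents. The area we use is a nutation action of the kind constructed in Ref. [13], and the adiabatic invariance of actions away from separatrices is classical [14]. At fixed separation, our reduced system is the model of coupled angular momenta of Ref. [15], whose separatrix area was computed in Refs. [16,17]. The maximum in Eq. (3) is a classical counterpart of the tensor-product rule for crystals, which is known to govern the adiabatic continuation of eigenstates in Gaudin models [18]. Delayed loss of stability is familiar from dissipative Hopf bifurcations [19], and action changes that are logarithmic in the initial amplitude occur in nonlinear Landau-Zener problems [20,21]. To our knowledge, the endpoint law (3) for BH binaries, the closed-form up-down trajectory, and the limit statements of Sec. IV B are new.

## II. Reduced spin dynamics

### A. 2PN precession as a two-spin problem

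We set $M=1$, so that $m_1=1/(1+q)$ and $m_2=q/(1+q)$. We write $\eta=m_1m_2$, $\delta=m_1-m_2$, $L=\eta\sqrt r$, and $\mathbf J=\mathbf L+\mathbf S_1+\mathbf S_2$. Define

$$
\mathbf a=\frac{\chi_1}{1+q}\hat{\mathbf S}_1,\qquad \mathbf b=\frac{q\chi_2}{1+q}\hat{\mathbf S}_2,\qquad \lambda=\delta\sqrt r. \tag{4}
$$

We assume $a,b>0$ and abbreviate $\sigma=a+b$, $k=2\sqrt{ab}$, and $s=|\mathbf a+\mathbf b|$. The effective spin is $\xi=(\mathbf a+\mathbf b)\cdot\hat{\mathbf L}$, and its up-down value is $\xi_{\rm ud}=a-b$. The thresholds (1) correspond to $\lambda_\pm=\sigma\pm k$. We call $\lambda_-<\lambda<\lambda_+$ the instability window.

According to the orbit-averaged equations [2,8], the vectors $\mathbf S_i$ and $\hat{\mathbf L}$ rotate with angular velocities

$$
\boldsymbol\omega_i=\frac{\mathbf J+g\mathbf L/m_i}{2r^3},\qquad \boldsymbol\omega_L=\frac{\mathbf J+g(\mathbf a+\mathbf b)}{2r^3},\qquad g=3\Big(1-\frac{\xi}{\sqrt r}\Big). \tag{5}
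$$

To reach this form we have added to each angular velocity a multiple of the vector it rotates. Radiation reaction changes only the magnitude of $\mathbf L$.

Consider the frame with angular velocity $\boldsymbol\omega_L+g\sqrt r\,\hat{\mathbf L}/(4r^3)$, in which $\hat{\mathbf L}=\hat{\mathbf z}$ is fixed. Let a prime denote $d/d\tau$, where $d\tau=g\,dt/(2r^3)$. Subtracting the frame rotation from $\boldsymbol\omega_i$ gives

$$
\mathbf a'=\mathbf a\times\Big(\mathbf b+\frac\lambda2\hat{\mathbf z}\Big),\qquad \mathbf b'=\mathbf b\times\Big(\mathbf a-\frac\lambda2\hat{\mathbf z}\Big). \tag{6}
$$

These equations hold for any inspiral law $r(t)$.

The quadrupole formula $dr/dt=-64\eta/(5r^3)$ [22] yields

$$
\lambda'=-\frac{\varepsilon}{\lambda}\,[1+o(1)],\qquad \varepsilon=\frac{64}{15}\eta\delta^2=\frac{64\,\eta\lambda_+^2}{15\,r_{\rm ud+}}. \tag{7}
$$

By the *slow limit* we mean $\varepsilon\to0$ at fixed $a$, $b$, and $\lambda$. Physically, this is $q\to1$ and $r_{\rm ud+}\to\infty$ at fixed $r/r_{\rm ud+}$. Higher PN terms in $dr/dt$, including spin-dependent ones, then belong to the $o(1)$ term, which is uniform on compact intervals of $\lambda>0$. Equation (7) is not needed until Sec. IV B.

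### B. Exact identities and bounds

We measure the tilts from the up-down configuration using

$$
u=a(1-\cos\theta_1),\qquad v=b(1+\cos\theta_2),\qquad n=\frac{u+v}2,\qquad j=v-u. \tag{8}
$$

The quantity $j=\xi-\xi_{\rm ud}$ is conserved. At fixed $j$, the variable $n$ lies between $n_{\min}=|j|/2$ and $n_{\max}=\min\{2a+j/2,\,2b-j/2\}$. The pairs $(n,\Delta\Phi)$ cover a topological sphere with poles at these two values. For the exact up-up and down-down states, $|\xi|=\sigma$, the sphere is a point; we set these trivial cases aside.

Let $D=\lambda-\sigma$ and $Q=ab\sin\theta_1\sin\theta_2=\sqrt{uv(2a-u)(2b-v)}$. Define

$$
F=\lambda n-\mathbf a\cdot\mathbf b-ab+\tfrac12\xi_{\rm ud}\,j=Dn+uv-Q\cos\Delta\Phi. \tag{9}
$$

The combination $J^2+2\eta F$ depends only on $r$ and the constants of motion, so $F$ can be used in place of $J$. The up-down state has $F=j=0$.

Equation (6) gives $n'=-(\mathbf a\times\mathbf b)\cdot\hat{\mathbf z}$ and $(\mathbf a\cdot\mathbf b)'=\lambda n'$. Hence, without any averaging,

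$$
\frac{dF}{d\lambda}=n\ \ge 0. \tag{10}
$$

In particular, $F$ never increases during the inspiral.

Since $n'^2=Q^2\sin^2\Delta\Phi$ and $Dn-F=Q\cos\Delta\Phi-uv$, we also have

$$
n'^2+(Dn-F)^2=2uv\,(ab-\mathbf a\cdot\mathbf b)\le k^2n^2. \tag{11}
$$

Eliminating $\mathbf a\cdot\mathbf b$ gives $n'^2=P(n)$, where

$$
\begin{aligned}
P(n)&=Q^2-(Dn+uv-F)^2\\
&=\big(n^2-\tfrac14j^2\big)\big(k^2-\xi_{\rm ud}j+2F-2\lambda n\big)-(Dn-F)^2.
\end{aligned} \tag{12}
$$

This is the usual nutation cubic [4,6] in our variables. The expression for $n'$ in terms of the spins does not contain $\lambda$. The relation $n''=\frac12\partial_nP$ therefore remains true when $\lambda$ varies:

$$
n''=\Gamma^2n+DF+(2F-\xi_{\rm ud}j)\,n-3\lambda n^2+\tfrac14\lambda j^2. \tag{13}
$$

Here $\Gamma^2=k^2-D^2=(\lambda_+-\lambda)(\lambda-\lambda_-)$, which is positive precisely in the instability window.

Equation (11) implies the global bounds

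$$
|n'|\le kn,\qquad (\lambda-\lambda_+)\,n\le F\le(\lambda-\lambda_-)\,n. \tag{14}
$$

As $n\le\sigma$, it follows that $|F-\lambda n|\le\lambda_+\sigma$ and $|d(F/\lambda)/d\lambda|\le\lambda_+\sigma/\lambda^2$. Thus $n$, $u$, and $v$ have limits $n_\infty$, $u_\infty$, and $v_\infty$ at infinite separation, and

$$
|F/\lambda-n_\infty|\le\lambda_+\sigma/\lambda. \tag{15}
$$

By Eqs. (10) and (14), the ratio $F/(\lambda-\lambda_-)$ is nondecreasing in $\lambda$ for $\lambda>\lambda_-$. Its limit is $n_\infty$, so

$$
F\le(\lambda-\lambda_-)\,n_\infty\quad(\lambda>\lambda_-),\qquad n\le\frac{\lambda-\lambda_-}{\lambda-\lambda_+}\,n_\infty\quad(\lambda>\lambda_+). \tag{16}
$$

Equations (14)–(16) hold for any amplitude and any inspiral rate. The last inequality shows that up-down binaries are nonlinearly stable for $r>r_{\rm ud+}$.

## III. Generic configurations

### A. Nutation cycles

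We first show that, at fixed $\lambda>0$, the motion of $n$ is periodic or constant whenever $(F,j)\ne(0,0)$.

At the lower pole, $P(n_{\min})=-(Dn_{\min}-F)^2\le0$. If $j=0$, equality would require $F=0$. If $j\neq0$ and equality holds, then $\partial_nP(n_{\min})>0$, because $Q^2$ has a simple zero there while the squared term in the first line of Eq. (12) has a multiple zero. In all cases, $P$ is negative immediately to the left of $n_{\min}$.

Now $P\to+\infty$ as $n\to-\infty$, and $P\ge0$ at any physical point. The cubic therefore has three real roots $n_3<n_{\min}\le n_-\le n_+$, and $n$ oscillates between $n_-$ and $n_+$. With $n=n_-+(n_+-n_-)\sin^2\varphi$, the period and the time average are

$$
T=\int_0^{\pi/2}\frac{4\,d\varphi}{\sqrt{2\lambda(n-n_3)}},\qquad \langle n\rangle=\frac1T\int_0^{\pi/2}\frac{4n\,d\varphi}{\sqrt{2\lambda(n-n_3)}}. \tag{17}
$$

Both are continuous in $(F,j,\lambda)$, including at the resonances $n_-=n_+$.

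On the exceptional level $F=j=0$ one has $P=n^2(\Gamma^2-2\lambda n)$. Outside the window this level is just the up-down point. Inside the window it is a separatrix loop through that point.

### B. A conserved area

Let $2\pi I$ be the area, in the measure $dn\,d\Delta\Phi$, of the part of the sphere where the function (9) is smaller than the binary's value of $F$. Integrating over $\Delta\Phi$ gives

$$
I(F,j,\lambda)=\frac1\pi\int_{n_{\min}}^{n_{\max}}\arccos\Big[\frac{Dn+uv-F}{Q}\Big]\,dn. \tag{18}
$$

Here $u=n-j/2$, $v=n+j/2$, and the argument of the arccosine is clipped to $[-1,1]$. By dominated convergence, $I$ is continuous in all its arguments, including on the separatrix and at $\lambda=0$.

The area increases from $I=0$ at the minimum of $F$ to $I_{\max}=n_{\max}-n_{\min}$ at its maximum. These extremes have the largest and smallest $J$, and are the $\Delta\Phi=0$ and $\Delta\Phi=\pi$ resonances, respectively.

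Suppose that $0<I<I_{\max}$ and $(F,j)\neq(0,0)$. The level set of $F$ then separates the sphere, so it is not a single point and $n_-<n_+$. Differentiating Eq. (18) gives

$$
\frac{\partial I}{\partial F}=\frac1\pi\int_{n_-}^{n_+}\frac{dn}{\sqrt P}=\frac T{2\pi},\qquad \frac{\partial I}{\partial\lambda}=-\frac1\pi\int_{n_-}^{n_+}\frac{n\,dn}{\sqrt P}=-\frac T{2\pi}\langle n\rangle. \tag{19}
$$

Differentiation under the integral is justified by Fubini's theorem, since the integrand is absolutely continuous in $F$ and $\lambda$ and the right-hand sides are continuous.

The precession-averaged inspiral of Refs. [3,4] is the time average of the exact equation for $dJ/dL$. In our variables it is the average of Eq. (10):

$$
\frac{dF}{d\lambda}=\langle n\rangle. \tag{20}
$$

Along a solution, Eq. (19) gives $dI/d\lambda=0$ wherever $0<I<I_{\max}$. If $I$ takes a value in this open range, the set of $\lambda$ where it does so is both open and closed. Otherwise $I$ is a continuous function with values in $\{0,I_{\max}\}$. Either way, *$I$ is constant along any solution of Eq. (20), on any interval where $(F,j)\ne(0,0)$.*

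For $\xi\ne\xi_{\rm ud}$ this covers the entire inspiral, for every $q<1$. In the rest of this section the case $\xi=\xi_{\rm ud}$ is understood as a limit. It is examined in Sec. IV B.

### C. Asymptotes and endpoint law

The area is elementary at both ends of the inspiral.

As $\lambda\to\infty$, the function $F/\lambda$ tends to $n$ uniformly on the sphere. The enclosed region becomes $n_{\min}\le n<n_\infty$, and hence

$$
I=n_\infty-\tfrac12|j|=\min\{u_\infty,v_\infty\}. \tag{21}
$$

Solving for the tilts gives

$$
\cos\theta_{1\infty}=1-\frac{I+\max\{0,-j\}}{a},\qquad \cos\theta_{2\infty}=-1+\frac{I+\max\{0,j\}}{b}. \tag{22}
$$

The tilts at infinity of a binary observed at any separation thus follow from one evaluation of Eq. (18). No integration along the inspiral is needed.

At $\lambda=0$, the function $F$ equals $-s^2/2$ up to a constant. To find the area, note that $dn\,dj\,d\Delta\Phi/2\pi=du\,dv\,d\Delta\Phi/2\pi$. This is $4ab$ times the probability measure of two independent isotropic spins.

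For such spins $\mathbf a\cdot\mathbf b$ is uniformly distributed, so $s$ has density $s/(2ab)$ on $[|a-b|,\sigma]$. Given $s$, the direction of $\mathbf a+\mathbf b$ is isotropic, so $\xi$ has density $1/(2s)$ on $[-s,s]$. The joint density of $(s,\xi)$ is therefore the constant $1/(4ab)$. At fixed $\xi$, the normalized area element is simply $ds$, and

$$
I=\sigma-s\qquad(\lambda=0). \tag{23}
$$

This argument gives Eq. (23) for almost every $\xi$, and continuity extends it to all $\xi$.

Equating Eqs. (21) and (23) yields

$$
s=\max\{a\cos\theta_{1\infty}+b,\ a-b\cos\theta_{2\infty}\},
$$

which is Eq. (3). Equivalently, the final angle $\theta_{12}$ between the spins obeys

$$
1-\cos\theta_{12}=\frac{I\,(2\sigma-I)}{2ab},\qquad I=\min\{a(1-\cos\theta_{1\infty}),\ b(1+\cos\theta_{2\infty})\}. \tag{24}
$$

The rest of the final motion follows from Eq. (6) at $\lambda=0$. The vector $\mathbf a+\mathbf b$ keeps the fixed angle $\arccos(\xi/s)$ with $\mathbf L$, and both spins rotate uniformly about it.

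The two extreme values of $I$ reproduce the resonance asymptotes of Ref. [8]:

- For $I=0$, the spins end up parallel, with $\cos\theta_i=\xi/\sigma$. This happens if and only if $\theta_{1\infty}=0$ or $\theta_{2\infty}=\pi$.
- For $I=I_{\max}$, one has $s=\max\{|\xi_{\rm ud}|,|\xi|\}$. If $|\xi|\le|\xi_{\rm ud}|$, the spins end up antiparallel. Otherwise $\mathbf a+\mathbf b$ lies along $\pm\mathbf L$, and $\cos\theta_1=(\xi^2+a^2-b^2)/(2a\xi)$.

Equation (3) supplies the endpoint of every binary between these two boundaries.

## IV. Up-down binaries

### A. Trajectory at finite separation

A binary that starts close to up-down has $I\simeq0$ and $j\simeq0$. If $I$ is conserved, it stays at the minimum of $F$. We now locate this minimum for $j=0$, where $u=v=n$.

At fixed $n$, Eq. (9) is smallest for $\Delta\Phi=0$. Introduce

$$
p=\sigma-n+\sqrt{(2a-n)(2b-n)},
$$

which decreases from $\lambda_+$ to $|\xi_{\rm ud}|$ as $n$ runs from $0$ to $n_{\max}$. Since $(2a-n)(2b-n)=(\sigma-n)^2-\xi_{\rm ud}^2$, we obtain

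$$
n=\sigma-\frac12\Big(p+\frac{\xi_{\rm ud}^2}{p}\Big),\qquad F=(\lambda-p)\,n. \tag{25}
$$

Differentiation gives

$$
\frac{dF}{dp}=\frac12\Big(1-\frac{\xi_{\rm ud}^2}{p^2}\Big)\big[\Lambda(p)-\lambda\big],\qquad \Lambda(p)=\frac{2p^2(p-\sigma)}{p^2-\xi_{\rm ud}^2}. \tag{26}
$$

The function $\Lambda$ is negative for $|\xi_{\rm ud}|<p<\sigma$. For $p>\sigma$ it is strictly increasing, because

$$
\frac{d\ln\Lambda}{dp}=\Big(\frac2p-\frac1{p+|\xi_{\rm ud}|}\Big)+\Big(\frac1{p-\sigma}-\frac1{p-|\xi_{\rm ud}|}\Big)>0.
$$

Moreover, $\Lambda(\sigma)=0$ and $\Lambda(\lambda_+)=\lambda_+$. The minimum of $F$ is therefore unique. For $\lambda\ge\lambda_+$ it is the up-down state. For $\lambda<\lambda_+$ it is given by the largest root of $2p^3-(2\sigma+\lambda)p^2+\lambda\xi_{\rm ud}^2=0$, namely

$$
p=\frac{2\sigma+\lambda}{6}\bigg\{1+2\cos\bigg[\frac13\arccos\bigg(1-\frac{54\,\lambda\,\xi_{\rm ud}^2}{(2\sigma+\lambda)^3}\bigg)\bigg]\bigg\}. \tag{27}
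$$

The spin directions at any $r<r_{\rm ud+}$ are then

$$
\boxed{\;\cos\theta_1=1-\frac{(\lambda_+-p)(p-\lambda_-)}{2ap},\qquad \cos\theta_2=-1+\frac{(\lambda_+-p)(p-\lambda_-)}{2bp},\qquad \Delta\Phi=0\;} \tag{28}
$$

At the onset, $p=\lambda_+$ and the binary is up-down. At $r=0$, $p=\sigma$ and we recover Eq. (2).

The approach to that limit is slow. For small $\lambda$ one has $p=\sigma+2ab\lambda/\sigma^2+O(\lambda^2)$, so

$$
\cos\theta_1-\cos\theta_2=\frac{4q(1-q)\chi_1\chi_2}{(\chi_1+q\chi_2)^3}\sqrt{\frac rM}+O\Big(\frac r{r_{\rm ud+}}\Big). \tag{29}
$$

When $\chi_1=q\chi_2$, the whole trajectory reduces to $\cos\theta_1=-\cos\theta_2=\sqrt{r/r_{\rm ud+}}$. The total spin magnitude, which Ref. [8] uses to monitor convergence, is quadratic in $\theta_{12}$ near the endpoint and largely hides this correction.

As an example, take the reference source of Ref. [11]. It has $q=39.4/49.5$, $\chi_1=0.92$, $\chi_2=0.94$, and $r_{\rm ud+}=266M$, and it is observed at $r\simeq10M$. Equation (2) gives parallel spins with $\cos\theta_i\simeq0.10$. Equations (27) and (28) give $p\simeq1.107$, $\cos\theta_1\simeq0.28$, and $\cos\theta_2\simeq-0.11$, so the two spins are $22^\circ$ apart.

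### B. Passage through the instability

Precession averaging cannot decide whether a binary follows Eq. (28). On the separatrix the time average of $n$ vanishes, so a solution of Eq. (20) with $j=0$ may remain at $F=0$ for any length of time. We settle the question using the orbit-averaged equations (6).

Two functions enter the answer. The first is the separatrix area $A(\lambda)=I(0,0,\lambda)$, which is the height invariant of Refs. [16,17] up to conventions. By Eq. (14), $A=0$ for $\lambda\ge\lambda_+$ and $A=I_{\max}$ for $\lambda\le\lambda_-$. In the window, differentiating Eq. (18) as before gives

$$
\frac{dA}{d\lambda}=-\frac1\pi\int_0^{\Gamma^2/2\lambda}\frac{dn}{\sqrt{\Gamma^2-2\lambda n}}=-\frac{\Gamma}{\pi\lambda}. \tag{30}
$$

The second is the accumulated growth exponent

$$
W(\lambda)=\int_\lambda^{\lambda_+}x\,\Gamma(x)\,dx, \tag{31}
$$

which by Eq. (7) is the limit of $\varepsilon\int\Gamma\,d\tau$.

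With $\lambda=\sigma+k\cos\psi$ and $0\le\psi\le\pi$, one has $\Gamma=k\sin\psi$, and both integrals are elementary:

$$
\begin{aligned}
A&=\frac1\pi\bigg[\sigma\psi-k\sin\psi-2|\xi_{\rm ud}|\arctan\bigg(\sqrt{\frac{\lambda_-}{\lambda_+}}\tan\frac\psi2\bigg)\bigg],\\
W&=\tfrac12k^2\sigma\,(\psi-\sin\psi\cos\psi)+\tfrac13k^3\sin^3\psi.
\end{aligned} \tag{32}
$$

Across the window, $A$ grows from $0$ to $2\min\{a,b\}$, and $W$ grows from $0$ to $c_*=2\pi ab\,\sigma$. For $0<c<c_*$, define $\lambda_c$ by $W(\lambda_c)=c$. For $c\ge c_*$, set $\lambda_c=\lambda_-$.

Take any sequence of solutions of Eqs. (6) and (7) in the slow limit, with $j\neq0$ and convergent tilts at infinity. The precession phases are arbitrary. We prove the following statements, in which the convergence of $I$ is uniform on compact intervals of $\lambda>0$.

- **(i) Prompt evolution.** If $\varepsilon\ln(1/|j|)\to0$, then
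$$
I(\lambda)\to\lim\,\min\{u_\infty,v_\infty\}. \tag{33}
$$
If also $n_\infty\to0$, the spin angles converge to Eq. (28) for every $0<\lambda<\lambda_+$.

- **(ii) Delayed instability.** If $\varepsilon\ln(1/|j|)$ and $\varepsilon\ln(1/n_\infty)$ both tend to $c\in(0,\infty)$, then $n\to0$ for $\lambda>\lambda_c$, and
$$
I(\lambda)\to A\big(\max\{\lambda,\lambda_c\}\big). \tag{34}
$$
If $c\ge c_*$, then $n\to0$ for every $\lambda>0$.

Case (i) includes all fixed initial tilts with $\xi\ne\xi_{\rm ud}$. For perturbations of up-down with a fixed ratio $u_\infty/v_\infty\ne1$, which we call generic, $|j|$ is proportional to $n_\infty$. The two cases are then distinguished by the amplitude alone, and any power law $n_\infty\propto\varepsilon^\alpha$ with $\alpha>0$ belongs to case (i).

We begin with a step common to both proofs. By Eq. (10), the functions $F(\lambda)$ are nondecreasing and Lipschitz with constant $\sigma$. They are locally bounded by Eq. (14). The Arzelà-Ascoli theorem lets us pass to a subsequence with $j\to j_0$ and $F\to F_0$ locally uniformly. It suffices to identify $I_0(\lambda)=I(F_0,j_0,\lambda)$ for every such subsequence.

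If $|\xi|\to\sigma$, then $I_{\max}\to0$ and there is nothing to prove. Otherwise, Appendix A shows that $F_0$ solves Eq. (20) wherever $(F_0,j_0)\ne(0,0)$. The bound (15) is independent of $\varepsilon$, so $I_0$ has the value (21) as $\lambda\to\infty$. For $j_0\ne0$, Sec. III B now gives Eq. (33).

For $j_0=0$, let $Z$ be the set of $\lambda>0$ where $F_0=0$. By monotonicity $Z$ is an interval, possibly a point or empty. We have $I_0=A$ on $Z$, and $I_0$ is constant on each side of $Z$. It remains to determine $Z$. Appendix B establishes three facts:

- **(a)** If $\varepsilon\ln[1/(|j|+|F|)]\to0$ uniformly on a compact interval of positive length inside the window, then that interval is not contained in $Z$.
- **(b)** In case (ii), $\varepsilon\ln n(\lambda)\le W(\lambda)-c+o(1)$ for $\lambda_-<\lambda\le\lambda_+$.
- **(c)** In case (ii), for each fixed $\lambda\in(\lambda_-,\lambda_c)$, eventually $F(\lambda)<-\varepsilon^2$.

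In case (i), fact (a) applies throughout the window. Hence $Z$ is at most a point, or else lies entirely in one of the two outer ranges where $A$ is constant. By continuity $I_0$ is constant, which proves Eq. (33). If $n_\infty\to0$, this constant is zero and $F$ tends to its minimum. The state space is compact and the minimizer of Sec. IV A is unique, so the angles converge to Eq. (28).

In case (ii), Eq. (16) and fact (b) give $n\to0$ for $\lambda>\lambda_c$. By Eq. (14), $Z$ contains this range.

Suppose that $c<c_*$ and that $Z$ extends below $\lambda_c$. Then $Z$ contains an interval $[\lambda_1,\lambda_2]$ with $\lambda_-<\lambda_1<\lambda_2<\lambda_c$. Fact (c) and monotonicity give $|F|>\varepsilon^2$ on this interval, in contradiction with fact (a). Thus $Z=[\lambda_c,\infty)$, which proves Eq. (34).

If $c\ge c_*$, then $I_0$ reaches $I_{\max}$ at $\lambda_-$ and keeps that value. For $\lambda\le\lambda_-$ this forces $F_0=0$, a level that contains only the up-down point. This completes the proof.

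### C. Delayed endpoints

We now take $\lambda\to0$ after the slow limit, which corresponds to $M\ll r\ll r_{\rm ud+}$. Equation (9) gives $s^2=\xi_{\rm ud}^2+\xi_{\rm ud}j-2F+O(\lambda)$. Since $F_0$ and $I$ are continuous at $\lambda=0$, Eq. (23) applies.

In case (i) the endpoint is Eq. (3). In particular, Eq. (2) follows from the orbit-averaged equations for every generic small perturbation of up-down that is not exponentially small.

In case (ii) the binary leaves up-down at $r_c=\lambda_c^2/\delta^2$, provided $c<c_*$. Its endpoint is

$$
\boxed{\;s=\sigma-A(\lambda_c),\qquad W(\lambda_c)=c=\lim\varepsilon\ln\frac1{n_\infty}\;} \tag{35}
$$

As $c$ increases from $0$ to $c_*$, the value of $s$ decreases continuously from $a+b$ to $|a-b|$. Thus *every final angle between the two spins, from $0$ to $\pi$, is reached by binaries that start arbitrarily close to up-down.* Proximity to the resonance before the onset does not by itself imply Eq. (2).

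For $c\ge c_*$ the binary crosses the whole window without departing from up-down. To leading exponential order, this happens when $\ln(1/n_\infty)$ exceeds

$$
\frac{c_*}{\varepsilon}=\frac{15\pi}{32}\,\frac{(1+q)\,\chi_1\chi_2\,(\chi_1+q\chi_2)}{(1-q)^2}. \tag{36}
$$

For small $c$, Eq. (32) gives $W\simeq\lambda_+k^2\psi^3/3$ and $A\simeq W/(\pi\lambda_+^2)$. In physical variables,

$$
\sigma-s\simeq\frac{64\eta}{15\pi}\frac{M}{r_{\rm ud+}}\ln\frac1{n_\infty},\qquad \frac{r_{\rm ud+}-r_c}{M}\simeq\Big(\frac{64\eta}{5}\ln\frac1{n_\infty}\Big)^{2/3}\Big(\frac{r_{\rm ud+}}{k\lambda_+M}\Big)^{1/3}. \tag{37}
$$

Inserting finite parameters into these asymptotic formulas is only indicative, but it suggests that the delay matters in practice. For $a\simeq b\simeq0.3$, $r_{\rm ud+}=100M$, and misalignments of $10^\circ$, Eq. (37) gives a delay of about $35M$. This is comparable to the typical growth interval of $25M$ found numerically in Ref. [8]. For $q=0.8$ and $\chi_1=\chi_2=0.5$, the threshold (36) is about 15, while misalignments of $1^\circ$ already have $\ln(1/n_\infty)\simeq10$.

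### D. Nearly aligned populations

Formation in an accretion disk may populate all four aligned configurations [8,23]. The endpoint law propagates such a population analytically at the precession-averaged level. For fixed masses and spin magnitudes and independent initial tilts, Eq. (24) gives

$$
{\rm Prob}(\sigma-s>x)={\rm Prob}(u_\infty>x)\;{\rm Prob}(v_\infty>x). \tag{38}
$$

For small initial misalignments, $\theta_{12}^2\simeq2\sigma I/(ab)$ in three of the four cases:

- Up-up binaries end with $\theta_{12}\simeq\theta_{1\infty}\sqrt{\sigma/b}$, independently of the tilt of the secondary.
- Down-down binaries end with $\theta_{12}\simeq(\pi-\theta_{2\infty})\sqrt{\sigma/a}$, independently of the tilt of the primary.
- Up-down binaries end with the smaller of these two values.

Down-up binaries have $s\simeq|a-b|$, and their spins remain nearly antiparallel. For up-down binaries, the spread about Eq. (2) shrinks with the initial misalignment in case (i), but grows again in case (ii) as the misalignment is reduced further.

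## V. Conclusions

The endpoint found by Mould and Gerosa [8] is one corner of a general law. A conserved area integrates the 2PN precession-averaged inspiral, and its values at infinite and zero separation give Eq. (3) for arbitrary initial tilts. The same area gives the tilts at infinity of an observed binary through a single quadrature.

For up-down binaries, Eq. (28) gives the spin directions at every separation. Its departure from Eq. (2) decays only as $\sqrt{r/r_{\rm ud+}}$. It depends on no additional source parameter, so it can replace Eq. (2) directly in tests such as that of Ref. [11].

We proved that orbit-averaged solutions follow these predictions in the slow limit, despite the divergence of the nutation period, provided $|\xi-\xi_{\rm ud}|$ is not exponentially small. Generic exponentially small perturbations of up-down instead reach the endpoints (35), which span all angles between the spins.

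Our results concern the 2PN orbit-averaged model and do not describe the last orbits before merger. The precession-averaged formulas are exact for every $q<1$. The statements of Sec. IV B are limits as $r_{\rm ud+}/M\to\infty$, and we have not derived a rate of convergence. They also exclude initial data tuned so that $|j|$ is exponentially smaller than $n_\infty$. Quantifying the corrections at moderate $r_{\rm ud+}$ is the natural next step.

## Appendix A: Averaging away from the separatrix

Consider a value of $\lambda>0$ at which $(F_0,j_0)\neq(0,0)$. By Eq. (17), for all nearby physical values of $(F,j,\lambda)$ the period $T$ is bounded above and away from zero, and $\langle n\rangle$ is uniformly continuous.

Divide the true solution in this neighborhood into consecutive segments. Let each last for the period $T$ evaluated at its starting point. On one segment $\lambda$ changes by $O(\varepsilon)$. Grönwall's inequality for the smooth system (6) then shows that the solution stays within $O(\varepsilon)$ of the solution with $\lambda$ frozen.

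By Eq. (7), $\lambda'$ is constant on the segment up to a factor $1+o(1)$. Equation (10) therefore gives increments $\Delta F=[\langle n\rangle+o(1)]\,\Delta\lambda$, uniformly over the segments. An incomplete final segment contributes $O(\varepsilon)$. Summing and taking the limit, we find

$$
F_0(\lambda_2)-F_0(\lambda_1)=\int_{\lambda_1}^{\lambda_2}\langle n\rangle\big(F_0(\lambda),j_0,\lambda\big)\,d\lambda \tag{A1}
$$

for $\lambda_1,\lambda_2$ in the neighborhood. The integrand is continuous, so $F_0$ solves Eq. (20).

## Appendix B: Escape from the separatrix

Here we prove facts (a)–(c) of Sec. IV B. Let $K$ be a compact interval of positive length inside the window. The constants $C$, and those implicit in $O(\cdot)$, may depend on $K$, $a$, $b$, and $c$, but not on $\varepsilon$.

### 1. A differential inequality

Define $N=\Gamma n+DF/\Gamma$. We have $\Gamma N=k^2n+D(F-Dn)$ and $|F-Dn|\le kn$, and therefore

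$$
\tfrac12\Gamma n\le N\le 2k^2n/\Gamma.
$$

Since $n\ge|j|/2>0$, the function $N$ is positive, and $|F|+|j|\le CN$ on $K$.

Equations (11), (10), and (13) give, respectively,

$$
N^2-n'^2\ge\frac{k^2F^2}{\Gamma^2},\qquad N'=\Gamma n'+\lambda'\,\frac{k^2F}{\Gamma^3},\qquad n''=\Gamma N+O(n^2). \tag{B1}
$$

In the second relation, the terms proportional to $\lambda'n$ cancel because $d\Gamma/d\lambda=-D/\Gamma$.

Set $Y=n'/N$. The first two relations show that $|Y|\le1$ and

$$
\frac{N'}N=\Gamma Y+R,\qquad |R|\le C\varepsilon\sqrt{1-Y^2}. \tag{B2}
$$

Young's inequality gives $|R|\le\frac12\Gamma(1-Y^2)+C\varepsilon^2$. The third relation then yields

$$
Y'=\Gamma(1-Y^2)-YR+O(n)\ \ge\ \tfrac12\Gamma(1-Y^2)-C(n+\varepsilon^2). \tag{B3}
$$

Let $\mu$ be either $|j|$ or $|j|+|F|$. Put $\ell=\ln(C_0N/\mu)$, where the constant $C_0$ is large enough that $\ell\ge2$ on $K$. Equations (B2) and (B3) imply, almost everywhere,

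$$
(Y\ell)'=Y'\ell+\Gamma Y^2+YR-Y\frac{\mu'}\mu\ \ge\ \Gamma-C(n+\varepsilon^2)\,\ell-C\varepsilon-\frac{|\mu'|}\mu.
$$

We integrate over the passage through $K$, which lasts a time $O(1/\varepsilon)$, and multiply by $\varepsilon$. With $\ell_{\rm in}$ and $\ell_{\rm out}$ the values at entry and exit, the result is

$$
\int_K\lambda\Gamma\,d\lambda\le\varepsilon(\ell_{\rm in}+\ell_{\rm out})+C\varepsilon\int(n+\varepsilon^2)\,\ell\,d\tau+\varepsilon\int\frac{|d\mu|}\mu+o(1). \tag{B4}
$$

### 2. Proof of (a)

Assume the hypothesis of (a) on $K$, and suppose that $K\subset Z$. Then $\sup_K|F|\to0$. Choose $\mu=|j|+|F|$.

Since $\ell\le C+\ln(1/\mu)$, we have $\varepsilon\ell\to0$ uniformly. The boundary terms in Eq. (B4) and the term containing $\varepsilon^2$ therefore vanish in the limit.

The function $F$ is monotone, so $\mu$ has at most two monotone pieces. Hence $\varepsilon\int|d\mu|/\mu\le2\varepsilon\ln(\max_K\mu/\min_K\mu)\to0$.

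Finally, Eqs. (7) and (10) give $\varepsilon n\,d\tau\le C|dF|$. It follows that

$$
\varepsilon\int n\,\ell\,d\tau\le C\int_{|x|\le\sup_K|F|}\Big(1+\ln\frac1{|x|}\Big)dx\to0.
$$

The right-hand side of Eq. (B4) thus tends to zero, while the left-hand side is a positive constant. This contradiction proves (a).

### 3. Proof of (b)

Fix a small $\rho>0$. At $\lambda_++\rho$, Eq. (16) gives $\varepsilon\ln n\le-c+o(1)$. The passage from $\lambda_++\rho$ to $\lambda_+-\rho$ lasts a time $[2\lambda_+\rho+o(1)]/\varepsilon$. During it $|n'|\le kn$, so throughout this passage

$$
\varepsilon\ln n\le-c+2k\lambda_+\rho+o(1). \tag{B5}
$$

On $K=[\lambda,\lambda_+-\rho]$, Eq. (B2) gives $(\ln N)'\le\Gamma+C\varepsilon$. As $N$ and $n$ are comparable there,

$$
\varepsilon\ln n(\lambda)\le W(\lambda)-c+2k\lambda_+\rho+o(1).
$$

Taking $\varepsilon\to0$ and then $\rho\to0$ proves (b). For $\lambda=\lambda_+$, Eq. (B5) alone suffices.

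### 4. Proof of (c)

Fix $\lambda\in(\lambda_-,\lambda_c)$, and suppose that $F(\lambda)\ge-\varepsilon^2$ along a subsequence. Apply Eq. (B4) on $K=[\lambda,\lambda_+-\rho]$ with the constant choice $\mu=|j|$. Then $d\mu=0$, and $\varepsilon\ell\le c+o(1)$ on $K$ because $N$ is bounded. At entry, Eq. (B5) gives the sharper bound $\varepsilon\ell_{\rm in}\le2k\lambda_+\rho+o(1)$.

By Eq. (16), $F(\lambda_+)\le2kn_\infty$, which is exponentially small. Hence

$$
\int n\,d\tau\le\frac C\varepsilon\big[F(\lambda_+)-F(\lambda)\big]=O(\varepsilon),
$$

and the middle term of Eq. (B4) is $O(\varepsilon)$. In the limit we obtain

$$
W(\lambda)-W(\lambda_+-\rho)\le c+2k\lambda_+\rho.
$$

Letting $\rho\to0$ gives $W(\lambda)\le c$. This contradicts $\lambda<\lambda_c$ and proves (c).
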